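\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbf{\Delta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ny}{\mathcal{N}}
\newcommand{\Ainf}{A_{inf}}
\newcommand{\td}{\tilde{d}}
\newcommand{\tc}{\operatorname{TC}}
\newcommand{\thh}{\operatorname{THH}}
\newcommand{\hh}{\operatorname{HH}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
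\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{$K$-Theory of General Plane Cusps and the Brieskorn Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the algebraic $K$-groups of an arbitrary irreducible plane curve singularity over a perfect ring whose characteristic exceeds an explicit bound. The answer holds in all degrees, up to one extension which splits outside a bounded number of congruence classes of degrees modulo $p$. It is not a topological invariant of the singularity: it is governed by the Brieskorn lattice, and it detects the Tjurina number and the symmetrized $b$-exponents. Over a perfectoid base we compute the groups in a range of degrees, and find copies of $\Ainf/d^2$ alongside the Witt vectors.
\end{abstract}

\tableofcontents

\section{Introduction}
The aim of this paper is to compute the algebraic $K$-theory of cusps which are not defined by a binomial. For the curve $y^a=x^b$ over a perfect $\FF_p$-algebra, the $K$-groups were predicted by Hesselholt \cite{Hes} and computed by Hesselholt--Nikolaus \cite{HN} and Angeltveit \cite{Ang}. Riggenbach \cite{Rig} obtained the same answer over perfectoid rings. The groups are products of truncated Witt vectors, with lengths given by a count of lattice points. These computations rest on the fact that the curve is the spectrum of a monoid algebra. A general plane branch has no grading and varies in moduli. We will see that its $K$-groups vary with it, and we will determine how.

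Let $F$ be a perfect field. By a \emph{plane cusp} we mean a proper subalgebra $A\subset F[z]$ which contains all large powers of $z$ and whose completion at the origin has the form $F[[x,y]]/(f)$. Every geometrically irreducible plane curve singularity arises in this way. Put
\[\delta=\dim F[z]/A,\qquad \mu=2\delta,\qquad \tau=\dim F[[x,y]]/(f,f_x,f_y).\]
In the minimal embedded resolution, consider the exceptional curves which meet three other components of the total transform. Let $m$ be the least common multiple of their multiplicities. For $y^a=x^b$ this gives $m=ab$. We assume that $F$ contains a primitive $m^{\textrm{th}}$ root of unity, and work over a ring $\cO$ of one of two kinds.
\begin{enumerate}
\item[(I)] $F$ has characteristic $p>2m$, and $\cO=F$.
\item[(II)] $F$ is a number field, and $A$ is spread out over $\cO=\cO_F[1/N]$. Here $N$ is a sufficiently divisible integer depending only on the cusp.
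\end{enumerate}
For an $\cO$-algebra $R$, let $K(A_R,R[z])$ be the fiber of $K(A\otimes_{\cO}R)\to K(R[z])$. When $K(R)\simeq K(R[z])$, for instance when $R$ is a field, this is the $K$-theory of the curve relative to its singular point.

The answer is expressed through a piece of linear algebra constructed in Section~\ref{sec: reduction}. It consists of a graded $F$-vector space of dimension $\mu$ and a subspace of dimension $\delta$, which is usually not graded:
\[\Gamma\subset V=\bigoplus_{0<a<m}V_a .\]
Over $\CC$, the space $V$ is the cohomology of the Milnor fiber graded by the monodromy, and $\Gamma$ records the Brieskorn lattice. Let $\theta$ act on $V_a$ by $a$, and let $\pr_a$ be the projection onto $V_a$. For any such pair set
\[n_a=\dim V_a,\qquad c_a=\dim(\Gamma\cap V_a),\qquad e_a=\dim\pr_a(\Gamma)-c_a,\qquad \rho=\dim(\Gamma+\theta\Gamma)/\Gamma .\]
Given $j\geq 0$, there is at most one $a$ with $V_a\neq0$ and $p\mid a+jm$. If there is one, we call $j$ \emph{resonant} and put $v=v_p(a+jm)$ and $(n,c,e)=(n_a,c_a,e_a)$. Otherwise we put $v=n=c=e=0$. Define
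\begin{align*}
C_j(V,\Gamma)&=W_{v+2}(R)^{e}\oplus W_{v+1}(R)^{n-e}\oplus W_2(R)^{\rho-e}\oplus R^{\dim V-n-2\rho+e},\\
C'_j(V,\Gamma)&=W_{v+1}(R)^{n-c}\oplus W_v(R)^{c}\oplus R^{\delta-n+c}.
\end{align*}
Finally, given $r\geq1$ let $j_0=\lfloor (r+1)/p\rfloor$. Let $V^+$ be the sum of those $V_a$ with $p(a+j_0m)>m(r+1)$, let $V^-$ be the sum of the others, and let $\Gamma^{\pm}=\Gamma\cap V^{\pm}$.

\begin{thm}\label{thm: main}
Let $R$ be a perfect $\FF_p$-algebra over $\cO$ and let $r\geq1$. Then $K_{2r-1}(A_R,R[z])=0$, and there is an exact sequence
\[0\to C_{j_0}(V^+,\Gamma^+)\to K_{2r}(A_R,R[z])\to\bigoplus_{j_0<j<r}C_j(V,\Gamma)\ \oplus\ C'_r(V,\Gamma)\to0 .\]
It splits if neither $r-1$ nor $r$ is resonant, and hence for all $r$ outside at most $2\mu$ classes modulo $p$. It also splits if $\Gamma=\Gamma^+\oplus\Gamma^-$.
\end{thm}

For $y^a=x^b$ the subspace $\Gamma$ is graded, so $\rho$ and the $e_a$ vanish and the sequence always splits. In general these numbers are classical invariants of the singularity. Recall that the $b$-exponents of a complex singularity are the negatives of the roots of its reduced Bernstein--Sato polynomial, counted with the multiplicities given by the saturated Brieskorn lattice \cite{Mal,Bla}.

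\begin{thm}\label{thm: invariants}
For the pair $(V,\Gamma)$ of a plane cusp we have $\rho=\mu-\tau$. In case (II), let $\beta_a$ be the multiplicity of $a/m$ as a $b$-exponent. Then $n_a$ is the multiplicity of $\exp(2\pi ia/m)$ as an eigenvalue of the monodromy, and
\[c_a=n_a-\beta_{m-a},\qquad e_a=\beta_a+\beta_{m-a}-n_a .\]
Conversely, in case (II) the topological type of the cusp and the abstract groups $K_*(A_k,k[z])$, for a single finite residue field $k$ of $\cO$, determine $\tau$ and all the numbers $\beta_a+\beta_{m-a}$.
\end{thm}

\begin{rem}
For $r=1$ the two theorems give
\[K_2(A_R,R[z])\cong W_2(R)^{\mu-\tau}\oplus R^{2\tau-\delta}.\]
So $K_2$ is killed by $p$ exactly when $\mu=\tau$, which in case (II) means that the cusp is quasi-homogeneous. The higher groups see more. The cusps
\[x^5+y^7,\qquad x^5+y^7+x^3y^4,\qquad x^5+y^7+x^2y^5\]
have the same topological type. For almost all $p$, the first has $K_2\cong k^{36}$ and the other two have $K_2\cong W_2(k)^2\oplus k^{32}$. Their $b$-exponents \cite{Kat} show that $e_a\neq0$ exactly for $a\in\{12,17,18,23\}$ for the second cusp, and exactly for $a\in\{12,16,19,23\}$ for the third. Hence the higher $K$-groups distinguish all three.
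\end{rem}

The method also works over a perfectoid base. Let $\ZZ_p^{cycl}=\ZZ_p[\zeta_{p^\infty}]^\wedge_p$, and let $d$ generate the kernel of $\Ainf(R)\to R$.

\begin{thm}\label{thm: perfectoid}
Let $R$ be a perfectoid ring which is an algebra over $\cO$ and over $\ZZ_p^{cycl}$. If $r\geq1$ and $m(r+1)\leq p$, then $K_{2r-1}(A_R,R[z];\ZZ_p)=0$ and
\[K_{2r}(A_R,R[z];\ZZ_p)\cong\big(\Ainf(R)/d^2\big)^{r(\mu-\tau)}\oplus R^{\,r(2\tau-\mu)+\delta}.\]
\end{thm}

Thus the summands $W_2(R)$ of Theorem~\ref{thm: main} lift to $\Ainf(R)/d^2$, and not to $W_2(R)=\Ainf(R)/d\phi(d)$. This differs from the binomial case \cite{Rig}, where the characteristic $p$ formula carries over unchanged.

\begin{rem}
We do not treat small primes or singularities with several branches. For the exceptional $r$ in Theorem~\ref{thm: main}, the proof describes the extension as an explicit pullback, but we do not reduce it to numerical invariants. In mixed characteristic, Proposition~\ref{prop: complex} and Corollary~\ref{cor: source} present the $K$-groups in all degrees, but we have a closed formula only in the stated range.
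\end{rem}

The proof replaces the cusp by a truncated polynomial algebra with coefficients. We smooth the curve. After the substitution $t=s^m$, the Jacobian of the smoothing becomes an abelian scheme $J$, and we show that the relative topological Hochschild homology of the cusp is a summand of that of $J/s^m$. This can be viewed as a higher form of Edixhoven's description of N\'eron models under tame base change \cite{Edi}. We compute the summand from the prismatic cohomology of $J$, and Dwork's trick shows that only the Hodge filtration modulo $s^m$ contributes.

With constant coefficients, the last step is the crystalline approach of Mathew and Sulyma \cite{Mat,Sul} to the theorem of Hesselholt and Madsen \cite{HM}. The passage from absolute to relative prismatic cohomology by a two-term complex follows Antieau--Krause--Nikolaus \cite{AKN}. A prismatic treatment of binomial cusps was suggested by Bouis \cite[Remark 3.10]{Bou}.

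\section{The reduction to an abelian scheme}\label{sec: reduction}

Let $X$ be the projective curve obtained from $\operatorname{Spec}(A)$ by adding a smooth point $\infty$, and let $\nu:\PP^1\to X$ be its normalization. The fiber of the cyclotomic trace satisfies excision and is nil-invariant \cite{LT}. As in \cite[Section 2]{Rig}, the conductor square and Zariski descent therefore give
\begin{equation}\label{eqn: K to TC}
K(A_R,R[z])\simeq\operatorname{fib}\big(\tc(X_R)\xrightarrow{\nu^*}\tc(\PP^1_R)\big).
\end{equation}
This spectrum is $p$-complete when $R$ is an $\FF_p$-algebra. In this section we rewrite the right hand side. We work over $F$ until we spread out at the end.

\subsection{The smoothing and the pair $(V,\Gamma)$}

The deformations of a reduced projective curve with planar singularities are unobstructed, and they surject onto the deformations of its singularities. By Artin approximation we may therefore choose
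\begin{itemize}
\item a smooth connected affine curve $T$ and an \'etale map $t:T\to\mathbb{A}^1$ with a single zero $o\in T(F)$;
\item a flat projective map $\pi:\cC\to T$ with fiber $X$ over $o$, such that $\cC$ is smooth over $F$;
\item a section $\sigma$ of $\pi$ through $\infty$.
\end{itemize}
We shrink $T$ around $o$ whenever convenient.

The largest multiplicity in the embedded resolution is that of the last exceptional curve, and it divides $m$. It equals $\sum m_i^2$, where the $m_i$ are the multiplicities of the infinitely near points, while $\mu=\sum m_i(m_i-1)$. So $\mu<m$, and all multiplicities in the resolution are invertible in $F$. In particular the resolved family is log smooth over $T$, and we may assume that $\pi$ is smooth away from $o$.

Let $T'=T[s]/(s^m-t)$, with its action of the group $G$ of $m^{\textrm{th}}$ roots of unity.

\begin{lem}\label{lem: good reduction}
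The Jacobian of the generic fiber of $\pi$ extends to an abelian scheme $J\to T'$ with a compatible action of $G$. Its special fiber $J_0$ satisfies $H^1_{dR}(J_0)^G=0$.
\end{lem}
\begin{proof}
The degeneration is tame. It becomes semistable after an extension whose degree is the least common multiple of the multiplicities of the principal components \cite{Hal,HaN}, and this is $m$. The toric rank of the semistable reduction and the characteristic polynomial of the monodromy depend only on the weighted resolution graph. They are therefore the same as for a complex branch with that graph.

Over $\CC$, a nearby fiber is the Milnor fiber with a disc attached. The monodromy of a branch has finite order \cite{Le}, and it does not have the eigenvalue $1$. So the toric rank is zero, and the N\'eron model $J$ is an abelian scheme. The group $G$ has no invariants in the Tate modules of $J_0$, so the smooth group $J_0^G$ is finite and $\operatorname{Lie}(J_0)^G=0$. The last claim now follows from the Hodge filtration and the principal polarization.
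\end{proof}

Put $V=H^1_{dR}(J_0)$, and let $V_a$ consist of those $v$ for which $vs^a$ is $G$-invariant. Since $(m-1)!$ is invertible, the Gauss--Manin connection trivializes $H^1_{dR}(J/T')$ modulo $s^m$. Hence
\[\big(H^1_{dR}(J/T')/s^m\big)^G=\bigoplus_{0<a<m}V_as^a\cong V,\]
and $\theta$ is the operator $s\,\partial/\partial s$. We define $\Gamma=(\Fil^1/s^m)^G$, where $\Fil^1$ is the Hodge filtration.

\subsection{The comparison of Hochschild homology}

Let $\cC'$ be a $G$-equivariant resolution of the surface $\cC\times_TT'$, and let $g:\cC'\to\cC$ be the projection. The Abel--Jacobi map based at $\sigma$ extends to a morphism $\iota:\cC'\to J$, since $\cC'$ is regular and the fibers of $J$ contain no rational curves. Extend the Poincar\'e bundle, normalized along $\sigma$, to a line bundle on the regular scheme $\cC'\times_{T'}J$. Let $\alpha':\operatorname{Perf}(\cC')\to\operatorname{Perf}(J)$ be the functor with this kernel, and put $\alpha=\alpha'g^*$.

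After shrinking $T$ we have $\sigma^*\sigma_*=0$ on additive invariants. Then
\[\varpi=(1-\sigma_*\pi_*)(1-\pi^*\sigma^*)\]
is an idempotent. Its image is the common kernel of $\sigma^*$ and $\pi_*$, and its kernel is spanned by the images of $\pi^*$ and $\sigma_*$. Let $\varpi'$ be the analogous idempotent for $\cC'\to T'$.

Let $\ell$ be a primitive root modulo $p$ in case (I), and let $\ell=2$ in case (II). Define
\[\chi(x)=\prod_{0\leq j\leq\mu,\ j\neq1}(x-\ell^j),\qquad\eta_1=\chi([\ell]^*),\qquad\eta=\eta_1\sum_{\zeta\in G}\zeta^*,\]
where $[\ell]$ is multiplication by $\ell$ on $J$. The integer $\chi(\ell)$ is invertible in $F$ because $\mu<m$. On the Hodge cohomology of $J/T'$, inverting $\eta_1$ picks out total degree one, and inverting $\eta$ picks out its $G$-invariants.

\begin{prop}\label{prop: HH}
The functor $\alpha$ induces an isomorphism $\varpi\hh_*(\cC/F)\cong\hh_*(J/F)[\eta^{-1}]$.
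\end{prop}
\begin{proof}
Let $Z$ and $Z'$ be smooth over $F$ and projective over $T$. A class in $G_0(Z\times_TZ')$ induces a map $\hh_*(Z/F)\to\hh_*(Z'/F)$ of finitely generated $\cO_T$-modules. We call such classes correspondences. If two of them agree over the generic point of $T$, then after shrinking $T$ their difference is supported over $o$.

By the Hochschild--Kostant--Rosenberg filtration, $\hh_*(J/F)$ is the direct sum of a part on which $\eta_1$ is nilpotent and a part $E_1$ on which it is invertible. The group $\hh_*(J/F)[\eta^{-1}]$ is identified with $E=E_1^G$.

\emph{Step one: correspondences supported over $o$ vanish on $\varpi\hh_*(\cC/F)$ and on $E$.} The map $G_0(\PP^1\times Z'_o)\to G_0(X\times Z'_o)$ is onto, and $[\nu_*\cO]=[\cO_X]+\delta[\cO_\infty]$. So $G_0(X\times Z'_o)$ is generated by external products with $\cO_X$ and $\cO_\infty$. The corresponding maps factor through $\pi_*$ and $\sigma^*$, which vanish on the image of $\varpi$. A correspondence out of $J$ supported over $o$ factors through the restriction to $J_0$. This restriction kills $E$, because $\eta$ is nilpotent on $\hh_*(J_0/F)$ by Lemma~\ref{lem: good reduction}.

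\emph{Step two: an identity on the generic fiber $C$ of $\pi$.} We claim that for every $h\in\ZZ[x]$,
\begin{equation}\label{eqn: generic}
\varpi\,\iota^*\,h([\ell]^*)\,\alpha'\,\varpi=h(\ell)\varpi+z\qquad\textrm{with }z^2=0 .
\end{equation}
The kernel of $\iota^*[n]^*\alpha'$ is the line bundle $\cO(\Delta-\sigma\times C-C\times\sigma)^{\otimes n}$. Modulo classes of zero-dimensional sheaves, its class is $1+n([\cO_\Delta]-[\cO_{\sigma\times C}]-[\cO_{C\times\sigma}])$. After composing with $\varpi$ on both sides, only the diagonal term of this expression survives. So $z$ is a combination of terms $\varpi y_*x^*\varpi$, where $x$ and $y$ are points of $C$ over a finite extension. Since $\sigma^*\varpi=0$, classes in the image of $\varpi$ have rank zero. Hence $x^*\varpi y_*=0$ for all points $x$ and $y$, and $z^2=0$.

\emph{Step three: injectivity.} Put $\beta=\varpi g_*\iota^*$. We have $\beta\zeta^*=\beta$, and generically $g_*g^*=m$. By \eqref{eqn: generic} and step one, $\beta\eta^k\alpha$ acts on $\varpi\hh_*(\cC/F)$ as the unit $m^{k+1}\chi(\ell)^k$ plus a nilpotent operator. This holds for all $k$, so the map in the statement is injective.

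\emph{Step four: surjectivity.} Put $u=\alpha'\varpi'\iota^*$, a $T'$-linear correspondence from $J$ to itself. Generically $u$ commutes with $G$, and $g^*\varpi g_*=\varpi'\sum\zeta^*$. By step one, $u(E)$ is $G$-invariant and $\eta^k\alpha\beta=m^{k+1}\eta_1^ku$ on $E$. An automorphism of a finitely generated module restricts to an automorphism of any stable submodule. So it is enough to show that $\eta_1^ku$ is an automorphism of $E_1$ for large $k$.

This map comes from an endomorphism of a bounded below $\hh(T'/F)$-module, so we may check the claim after base change to $\cO_{T'}$. There it becomes an endomorphism of the vector bundle $\hh_*(J/T')[\eta_1^{-1}]$, which is the Hodge cohomology of total degree one. At the generic point, $\varpi'\iota^*$ maps this bundle isomorphically onto the image of $\varpi'$, which is $H^0(\Omega^1)\oplus H^1(\cO)$ of the curve. By \eqref{eqn: generic}, the operator $\eta_1^ku-\chi(\ell)^k$ is generically nilpotent on the bundle. It is therefore nilpotent.
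\end{proof}

In case (II) we now choose $N$. We ask that $(3m)!\,\chi(\ell)$ be invertible in $\cO$ and that all of the above spread out over $\cO$. The cone of the map in Proposition~\ref{prop: HH} has bounded coherent homology over $T$, so we may also ask that the Proposition hold over $\cO$. Finally, we ask that the finitely many subspaces and linear maps which we form from $\Gamma$, $\theta$ and the grading of $V$ spread out with free cokernels. The invariants $n_a,c_a,e_a,\rho$ of $(V,\Gamma)$ and of its truncations $(V^+,\Gamma^+)$ are then the same over every residue field.

Let $Y=J\times_To$, an abelian scheme over $\cO[s]/s^m$.

\begin{cor}\label{cor: reduction}
For a perfectoid $\cO$-algebra $R$ we have $K(A_R,R[z];\ZZ_p)\simeq\tc(Y_R;\ZZ_p)[\eta^{-1}]^\wedge_p$.
\end{cor}
\begin{proof}
The functors $\alpha$, $\sigma^*$, $\pi_*$ and the pullbacks making up $\eta$ are $T$-linear. By base change they give a map of bounded below cyclotomic spectra
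\[\operatorname{fib}\big(\thh(X_R)\xrightarrow{(\sigma^*,\pi_*)}\thh(R)^{2}\big)\longrightarrow\thh(Y_R)[\eta^{-1}].\]
After applying $-\otimes_{\thh(R)}R$, this is the base change of the map in Proposition~\ref{prop: HH} along $\hh(T/\cO)\to R$. So it is an equivalence. The source is a complement to the image of $(\pi^*,\sigma_*)$. So is the fiber of $\nu^*$, by the projective bundle formula. Now use \eqref{eqn: K to TC} and the fact that $\tc/p$ commutes with colimits of uniformly bounded below cyclotomic spectra \cite[Section 2]{CMM}.
\end{proof}

\section{The topological cyclic homology computation}\label{sec: tc}

Throughout this section $R$ is a perfectoid ring over $\cO$ and $\ZZ_p^{cycl}$, and $\Ainf=\Ainf(R)$. Let $q=[(1,\zeta_p,\zeta_{p^2},\ldots)]$, $d=[p]_{q^{1/p}}$ and $\td=\phi(d)=[p]_q$, where $[n]_q=1+q+\dots+q^{n-1}$. Perfect $\FF_p$-algebras are included, with $q=1$ and $d=\td=p$. All constructions are implicitly $(p,d)$-completed.

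For an $R[s]$-scheme $Z$, let $\DD_Z$ denote the Frobenius twisted, Nygaard completed prismatic cohomology relative to $\Ainf$. Let $\DD_{Z/s}$ denote the same theory relative to the prism $(\Ainf[s],d)$ with $\phi(s)=s^p$. We write $\Ny^i$ for the Nygaard filtration. By \cite[Theorem 1.12]{BMS} and \cite[Section 13]{BS}, $\tc(Y_R;\ZZ_p)$ has a natural complete filtration, by increasingly connective spectra, with graded pieces $\ZZ_p(i)(Y_R)[2i]$. Here
\[\ZZ_p(i)(Z)=\operatorname{fib}\big(\Ny^i\DD_Z\xrightarrow{\ \phi/\td^{\,i}-can\ }\DD_Z\big).\]

\subsection{Passing to relative prismatic cohomology}

\begin{lem}\label{lem: connection}
There are fiber sequences
\[\Ny^i\DD_Z\to\Ny^i\DD_{Z/s}\xrightarrow{\nabla}\Ny^{i-1}\DD_{Z/s}\,\mathrm{d}s ,\]
natural in $Z$, in $i$, and for the substitutions $s\mapsto\zeta s$ with $\zeta\in G$. They are compatible with the divided Frobenius maps if we set $\phi(\mathrm{d}s)=\td s^{p-1}\mathrm{d}s$. The map $\nabla$ is $\Ainf$-linear and satisfies $\nabla(sy)=y\,\mathrm{d}s+qs\nabla y$. Modulo $d$ it is the Gauss--Manin connection.
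\end{lem}
\begin{proof}
The terms do not depend on the perfectoid base, and $\nabla$ will be $\DD_Z$-linear. So we may take $R=\ZZ_p^{cycl}\otimes\ZZ[\zeta_m]$. We construct the sequence before Nygaard completion. By left Kan extension and quasisyntomic descent, it suffices to do so functorially when $Z$ is the spectrum of a quasiregular semiperfectoid ring which is quasisyntomic over $R[s]$ and contains compatible $p$-power roots of $s$. In this case $\DD_{Z/s}$ is discrete and flat over $\ZZ_p[[q-1]][s]$.

First let $Z=\operatorname{Spec}R[s^{1/p^\infty}]$. Then $\DD_Z=\Ainf[x^{1/p^\infty}]$, and $\mathcal{P}=\DD_{Z/s}$ is the $q$-divided power envelope of $(d,s-x)$ in $\DD_Z[s]$. Let $\gamma$ be the unique $\DD_Z$-linear automorphism of $\mathcal{P}$ with $\gamma(s)=qs$, and put $\nabla=\frac{\gamma-1}{(q-1)s}\,\mathrm{d}s$. The $q$-de Rham complex of an envelope computes $q$-crystalline cohomology \cite[Section 16.3]{BS}. So $\nabla:\mathcal{P}\to\mathcal{P}\,\mathrm{d}s$ is surjective with kernel $\DD_Z$.

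The retraction $\mathcal{P}\to\DD_Z$ given by $s\mapsto x$ commutes with $\phi$, and $\nabla$ is bijective on its kernel. Let $y$ lie in this kernel, and write $\nabla y=y'\mathrm{d}s$. Then $\nabla\phi(y)=\td s^{p-1}\phi(y')\,\mathrm{d}s$, and $s$ is a nonzerodivisor modulo $\td$. So $\td^{\,i}$ divides $\phi(y)$ if and only if $\td^{\,i-1}$ divides $\phi(y')$. Thus the sequence is split exact as a sequence of filtered $\DD_Z$-modules.

For general $Z$ as above, a choice of roots of $s$ gives a filtered isomorphism $\DD_{Z/s}\cong\DD_Z\otimes_{\Ainf[x^{1/p^\infty}]}\mathcal{P}$. We obtain the sequence by base change. It does not depend on the choice, because $\gamma$ is still the unique $\DD_Z$-linear automorphism with $\gamma(s)=qs$. The listed identities follow from the formula for $\nabla$. Modulo $d$, the ring $\mathcal{P}$ is the divided power envelope of $s-x$ and $\nabla$ is differentiation in $s$, which is the crystalline description of the Gauss--Manin connection.
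\end{proof}

\subsection{The syntomic complex}

Let $H$ be the $s$-adic completion of $\DD_{J_R/s}[\eta_1^{-1}]$, shifted so that cohomological degree one lies in degree zero. We use two facts about the Nygaard filtration of a smooth scheme.
\begin{itemize}
\item The cofiber of $d:\Ny^{i-1}\to\Ny^i$ is the $i^{\textrm{th}}$ step of the Hodge filtration on de Rham cohomology \cite[Section 5.2]{BL}.
\item For $i$ at least the relative dimension, the linearization of $\phi/\td^{\,i}$ is an equivalence from $\phi^*\Ny^i$ to the whole complex \cite[Theorem 15.3]{BS}.
\end{itemize}
By the first, $H$ is a finite projective $\Ainf[[s]]$-module lifting $H^1_{dR}$, the submodule $\Ny^1H$ is the preimage of $\Fil^1$, and $\Ny^iH=d^{i-1}\Ny^1H$ for $i\geq1$. Since $m$ is invertible, we may choose a $G$-equivariant identification
\[H=H_0[[s]],\qquad H_0=P\oplus Q,\qquad\Ny^1H=(P\oplus dQ)[[s]].\]
Let $D$ be the endomorphism which is $d$ on $P$ and $1$ on $Q$. By the second fact, the Frobenius of $H$ has matrix $\Pi(s)\phi(D)$, where $\Pi(s)$ is invertible over $\Ainf[[s]]$.

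Next let $\cD=\DD_{(R[s]/s^m)/s}$. The computation for $R[t^{1/p^\infty}]/t$ in \cite[Section 12.2]{BS}, restricted to integer exponents and base changed along $t=s^m$, gives
\[\Ny^i\cD=\prod_{j\geq0}\ \bigoplus_{0\leq a<m}d^{\max(i-j,0)}\Ainf\,\frac{s^{a+jm}}{[j]_q!}.\]
By the K\"unneth formula, $\DD_{Y_R/s}[\eta_1^{-1}]$ is the module $H\otimes_{\Ainf[[s]]}\cD$ placed in cohomological degree one. Its $i^{\textrm{th}}$ filtration step is $P\otimes\Ny^{i-1}\cD\oplus Q\otimes\Ny^i\cD$.

Let $\Lambda=(H\otimes\cD)^G$, with the induced filtration. The word \emph{degree} will refer to the exponent of $s$. Since $H_0^G=0$, there are no invariants in degrees divisible by $m$. So the invariants of $\Ny^{i-1}(H\otimes\cD)\,\mathrm{d}s$ are $\Ny^{i-1}\Lambda\,\mathrm{d}s/s$. Write $\nabla y=\theta(y)\,\mathrm{d}s/s$. Then $\theta\phi=\td\phi\theta$. By the Leibniz rule and continuity, $\theta$ preserves the filtration by degree.

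Fix $r\geq0$. A bar will denote the quotient by the elements of degree at least $m(r+1)$.

\begin{prop}\label{prop: complex}
There is an exact sequence
\[0\to K_{2r}(A_R,R[z];\ZZ_p)\to\frac{\overline{\Ny^r\Lambda}}{\theta\,\overline{\Ny^{r+1}\Lambda}}\xrightarrow{\ \phi/\td^{\,r}-can\ }\frac{\overline\Lambda}{\theta\overline\Lambda}\to K_{2r-1}(A_R,R[z];\ZZ_p)\to0 .\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem: connection}, $\ZZ_p(i)(Y_R)[\eta^{-1}]$ is the fiber of a map of two-term complexes
\[\big[\Ny^i\Lambda\xrightarrow{\theta}\Ny^{i-1}\Lambda\big]\longrightarrow\big[\Lambda\xrightarrow{\theta}\Lambda\big]\]
placed in cohomological degrees one and two. The components are $\phi/\td^{\,i}-can$ and $\phi/\td^{\,i-1}-can$. In degrees at least $mi$ the map $can$ is the identity, while the Frobenius raises degrees. So this part of the fiber is acyclic and can be removed.

On the graded piece of degree $a>0$, the map $\theta$ is multiplication by the nonzerodivisor $[a]_q$. So $\theta$ is injective on what remains. For $i=r+1$ we conclude that the only cohomology groups are $H^2$ and $H^3$, and that they are the kernel and cokernel in the statement. For $i=0$ the fiber vanishes. These groups contribute to $\pi_{2r}$ and $\pi_{2r-1}$, and there is no room for differentials. The result follows from Corollary~\ref{cor: reduction}.
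\end{proof}

\subsection{Flat coordinates}

Let $\Ainf'$ be obtained from $\Ainf$ by inverting $\phi^k(d)$ for all $k\in\ZZ$, without completing. Following Dwork, we use the unique Frobenius equivariant isomorphism
\[U:H\otimes\Ainf'[[s]]\to H_0\otimes\Ainf'[[s]]\]
which is the identity modulo $s$, where the target has the constant Frobenius. It is given by the $s$-adically convergent recursion
\begin{equation}\label{eqn: recursion}
U=\Pi(0)\,\phi(DUD^{-1})\,\Pi(s)^{-1}.
\end{equation}
By uniqueness it commutes with $G$. From now on we regard all our modules as lying in the target of $U$.

The Frobenius is bijective on $H_0\otimes\Ainf'$. So the relation $\theta\phi=\td\phi\theta$ shows that $\theta(H_0)$ is divisible by every power of $s$. Therefore
\[\theta(hs^a)=[a]_q\,hs^a\qquad\textrm{for }h\in H_0 .\]
By \eqref{eqn: recursion}, $U$ has coefficients in $\Ainf$ modulo $s^p$. Let $U_{<m}$ be its part of degree less than $m$. Modulo $(d,s^m)$ this is the Gauss--Manin trivialization.

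Put $\epsilon_j=s^{jm}/(d^j[j]_q!)$ and consider the ring
\[\cD'=\prod_{j\geq0}\ \bigoplus_{0\leq a<m}\Ainf\,s^a\epsilon_j .\]
Since $s^m=d\epsilon_1$, the $R[s]$-module $\cD'/d$ is the product of the modules $(R[s]/s^m)\epsilon_j$. If $R$ has characteristic $p$, then $v_p((pj+c)!)=j+v_p(j!)$ for $0\leq c<p$. It follows that
\begin{equation}\label{eqn: phi of D'}
\phi\textrm{ maps }\cD'\textrm{ isomorphically onto the part of }\cD\textrm{ in degrees divisible by }p .
\end{equation}

\begin{lem}\label{lem: estimate}
We have $U\equiv U_{<m}$ modulo $d\End(H_0)\otimes\cD'$ in degrees less than $p$. If $R$ has characteristic $p$, this holds in all degrees.
\end{lem}
\begin{proof}
The first claim holds because $s^a\in d\cD'$ for $a\geq m$. Let $R$ have characteristic $p$, and suppose the claim is known in degrees less than $k$. In those degrees $DUD^{-1}$ lies in $p^{-1}\End(H_0)\otimes\cD'$. By \eqref{eqn: recursion} and \eqref{eqn: phi of D'}, $U$ lies in $p^{-1}\End(H_0)\otimes\cD$ in degrees less than $pk$. A degree $a+jm\geq p$ with $0\leq a<m$ has $j\geq2$, because $p>2m$. Hence $p^{-1}s^{a+jm}/j!=p^{j-1}s^a\epsilon_j$ lies in $p\cD'$. This proves the claim in degrees less than $pk$.
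\end{proof}

As we did for $V$, identify $H_0=\bigoplus H_{0,a}$ with the module of invariants $\bigoplus H_{0,a}s^a$, so that $H_0/d=V\otimes R$. Let $L\subset d^{-1}H_0$ be the lattice for which $dL$ is the preimage of $\Gamma\otimes R$. On $H_0\epsilon_j$ the map $\theta$ is the operator $\theta_j$ which acts on $H_{0,a}$ by $[a+jm]_q$. Put
\[C_j=L/d\theta_jL,\qquad C_j'=H_0/d\theta_jL .\]

\begin{cor}\label{cor: source}
Let $r\geq1$, and suppose that $R$ has characteristic $p$ or that $m(r+1)\leq p$. Then
\[\overline{\Ny^{r+1}\Lambda}=d^{r+1}\bigoplus_{j\leq r}L\epsilon_j,\qquad\overline{\Ny^r\Lambda}=d^r\Big(\bigoplus_{j<r}L\epsilon_j\oplus H_0\epsilon_r\Big).\]
Hence division by $d^r$ identifies the source of the map in Proposition~\ref{prop: complex} with $\bigoplus_{j<r}C_j\oplus C'_r$. In characteristic $p$ we also have $(p^{-1}\Ny^1H\otimes\cD')^G=\prod_jL\epsilon_j$.
\end{cor}
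\begin{proof}
By Lemma~\ref{lem: estimate}, in the degrees under consideration $U$ is an automorphism of $H_0\otimes\cD'$. Modulo $d$ it acts on each factor $(V\otimes R[s]/s^m)\epsilon_j$ separately, by the Gauss--Manin trivialization. For a set $I$ of indices, it therefore carries
\[dH_0\otimes\cD'+\prod_{j\in I}\bigoplus_{a<m}Ps^a\epsilon_j\]
onto a module whose invariants are $\prod_{j\in I}dL\epsilon_j\times\prod_{j\notin I}dH_0\epsilon_j$. When $I$ contains all indices, the displayed module is $\Ny^1H\otimes\cD'$, and its truncation is $d^{-r}\,\overline{\Ny^{r+1}(H\otimes\cD)}$. When $I=\{j<r\}$, its truncation is $d^{1-r}\,\overline{\Ny^r(H\otimes\cD)}$.
\end{proof}

\section{The invariants of the pair $(V,\Gamma)$}\label{sec: invariants}

We now decompose the modules $C_j$ and $C'_j$, and identify the numbers which appear.

\subsection{Elementary divisors}

\begin{lem}\label{lem: smith}
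If $j$ is not resonant, then $C_j\cong(\Ainf/d^2)^\rho\oplus R^{\dim V-2\rho}$ and $C_j'\cong R^\delta$. If $R$ has characteristic $p$, then $C_j\cong C_j(V,\Gamma)$ and $C'_j\cong C'_j(V,\Gamma)$ for all $j$. The statements about $C_j$ also hold for the pair $(V^+,\Gamma^+)$.
\end{lem}
\begin{proof}
In this proof, let $P$ be the graded space spanned by the lowest terms of the elements of $\Gamma$, and let $Q$ be a graded complement. Then $\Gamma$ is the graph of a map $Z:P\to Q$ which strictly raises the grading. Lift all of this to $\Ainf$. The lattice $dL$ is spanned by the elements $x+Zx$ with $x\in P$ and $dy$ with $y\in Q$. So $C_j$ and $C_j'$ are the cokernels of
\[\begin{pmatrix}d\theta_j&0\\S&d\theta_j\end{pmatrix}\qquad\textrm{and}\qquad\begin{pmatrix}\theta_j&0\\\theta_jZ&d\theta_j\end{pmatrix},\qquad\textrm{where }S=\theta_jZ-Z\theta_j .\]
Modulo $d$, the map $S$ is $\theta:\Gamma\to V/\Gamma$, and it has rank $\rho$.

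If $j$ is resonant, let $a$ be the corresponding index. Otherwise read $P_a=Q_a=0$ below. Let $Q^a$ be the sum of the $Q_b$ with $b\neq a$, so that $S(P_a)\subset Q^a$. In the first matrix, multiplying rows and columns by units, we may replace the diagonal operators $\theta_j$ by $p^v$ in index $a$ and by $1$ elsewhere. Further row and column operations then allow two changes which keep the diagonal blocks.
\begin{enumerate}
\item We may add to $S$ any multiple of $d$ which maps $P_a$ into $Q^a$.
\item We may compose $S$ with an automorphism $h$ of $P$ preserving $P_a$, or with an automorphism $h'$ of $Q$ preserving $Q^a$. Indeed $\theta_jh\theta_j^{-1}$ and $\theta_j^{-1}h'\theta_j$ are again automorphisms.
\end{enumerate}
Modulo $d$, choose a basis of $P$ adapted to $\ker S$ and to the flag $P_a\subset S^{-1}(Q^a)\subset P$. This lets us turn $S$ into a partial permutation matrix with $\rho$ nonzero entries. Each entry merges a cyclic summand of $P$ and one of $Q$ into a single cyclic module, annihilated by the product of the two diagonal entries.

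No entry joins $P_a$ to $Q_a$. The differences $b-a$ are units for $b\neq a$. So the number of entries starting in $P_a$ is the rank of $Z|_{P_a}$, which is $\dim P_a-c_a$. The number ending in $Q_a$ is the rank of $\pr_aZ$, which is $\dim\pr_a(\Gamma)-\dim P_a$. Together these give $e_a$ summands $W_{v+2}(R)$. The other $\rho-e_a$ entries give $\Ainf/d^2$. The unmatched basis vectors give $W_{v+1}(R)$ in index $a$ and $R$ elsewhere. This proves the statements about $C_j$.

In the second matrix, the summands $P_b$ with $b\neq a$ cancel. What remains has diagonal entries $p^v$ on $P_a$, $p^{v+1}$ on $Q_a$ and $d$ on $Q^a$, together with a map $P_a\to Q^a$ of rank $\dim P_a-c_a$ modulo $d$. The same merging gives the statements about $C'_j$.
\end{proof}

\subsection{The Tjurina number and the $b$-exponents}

\begin{lem}\label{lem: tjurina}
We have $\rho=\mu-\tau$.
\end{lem}
\begin{proof}
By base change from Proposition~\ref{prop: HH}, $\hh_k(X/F)\cong\hh_k(Y/F)[\eta^{-1}]$ for $k>0$. Consider a hypersurface $t=0$ in a smooth variety. For large $j$, the $j^{\textrm{th}}$ graded piece of its Hochschild homology is the cohomology of the Koszul complex $(\Omega^\bullet/t,\mathrm{d}t\wedge)$, shifted by $2j$.

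For $X\subset\cC$ this cohomology lies in degrees one and two, and it has dimension $\tau$ in degree two. For $Y\subset J$, filter the Koszul complex by the multiples of $\mathrm{d}s$. After inverting $\eta$ it becomes a complex in degrees one and two,
\[\Gamma\oplus V/\Gamma\longrightarrow(\Gamma\oplus V/\Gamma)\,\mathrm{d}s/s .\]
The differential is the sum of the Kodaira--Spencer map $\theta:\Gamma\to V/\Gamma$ and multiplication by $ms^{m-1}\mathrm{d}s$. The latter vanishes, since invariants are divisible by $s$. So the cokernel has dimension $\mu-\rho$. Comparing the groups $\hh_{2j-2}$ gives the result.
\end{proof}

\begin{lem}\label{lem: brieskorn}
In case (II) we have $\dim\pr_a(\Gamma)=\beta_a$ and $c_a=n_a-\beta_{m-a}$.
\end{lem}
\begin{proof}
We work over $\CC$ and complete at $t=0$. The function $t$ on $\cC$ is a local equation for the cusp, and $H^1$ of a nearby fiber is that of the Milnor fiber. The Gauss--Manin connection identifies the invariants of $H^1_{dR}(J/T')$ with $\mathcal{V}=\bigoplus_aV_a\,t^{a/m}\CC[[t]]$.

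We recall some standard facts; see \cite{Mal,HS,Bla}. The map $\omega\mapsto t\,[\omega/\mathrm{d}t]$ embeds the Brieskorn lattice $H''=\Omega^2/(\mathrm{d}t\wedge\mathrm{d}\cO)$ into $\mathcal{V}$. The spectral numbers lie in $(0,2)$ and are symmetric about $1$. Hence $H''$ contains $t\mathcal{V}$ and has colength $\delta$ in $\mathcal{V}$. In this normalization, the $b$-exponents are the eigenvalues of $t\partial_t$ on $\widetilde H/t\widetilde H$, where $\widetilde H=\sum_k(t\partial_t)^kH''$.

Let $\omega$ be an invariant section of $\Fil^1$. It is divisible by $s$, so $\iota^*(\omega\wedge\mathrm{d}t/t)$ is a regular invariant $2$-form on $\cC'$. It descends to $\cC$ away from the singular point of $X$, and hence to all of $\cC$. So $\omega\in H''$. Comparing colengths gives $H''/t\mathcal{V}=\Gamma$. It follows that $\widetilde H/t\mathcal{V}=\bigoplus_a\pr_a(\Gamma)$, which is the first claim.

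The polarization is a horizontal symplectic form. It pairs $V_a$ perfectly with $V_{m-a}$ and trivially with the other $V_b$. The subbundle $\Fil^1$ is isotropic. Taking the coefficient of $t$ in the pairing of two of its invariant sections shows that $\Gamma$ is isotropic, and hence Lagrangian. So $\Gamma\cap V_a$ is the annihilator of $\pr_{m-a}(\Gamma)$ in $V_a$.
\end{proof}

\section{Final computations}\label{sec: final}

It remains to understand the map in Proposition~\ref{prop: complex}.

\begin{proof}[Proof of Theorem~\ref{thm: perfectoid}]
Every degree $a$ occurring in $\overline\Lambda$ satisfies $0<a<p$, so $[a]_q$ is a unit. Hence $\overline\Lambda/\theta\overline\Lambda=0$, and no $j\leq r$ is resonant. The theorem follows from Proposition~\ref{prop: complex}, Corollary~\ref{cor: source}, and Lemmas~\ref{lem: smith} and~\ref{lem: tjurina}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
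By Corollary~\ref{cor: source}, the source of the map in Proposition~\ref{prop: complex} is $E_{low}\oplus E_{high}$, where
\[E_{low}=\bigoplus_{j\leq j_0}C_j,\qquad E_{high}=\bigoplus_{j_0<j<r}C_j\oplus C'_r .\]

We first compute the target. The module $H\otimes\cD$ is the base change of $p^{-1}\Ny^1H\otimes\cD'$ along $\phi:\cD'\to\cD$. By \eqref{eqn: phi of D'}, it is therefore the direct sum of its parts in degrees congruent to $0,\ldots,p-1$ modulo $p$, and so is $\Lambda$. On the parts in degrees prime to $p$ the map $\theta$ is bijective. The part of $\Lambda$ in degrees divisible by $p$ is $\phi(\prod_jL\epsilon_j)$, by Corollary~\ref{cor: source}.

Define $\Psi(hs^a)=\phi^{-1}(h)s^{a/p}$ if $p\mid a$, and $\Psi(hs^a)=0$ otherwise. Then $\Psi\phi=1$ and $\Psi\theta=p\theta\Psi$. So $\Psi$ identifies $\overline\Lambda/\theta\overline\Lambda$ with the cokernel of $p\theta$ on the quotient of $\prod_jL\epsilon_j$ by the elements of degree at least $m(r+1)/p$. This quotient is
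\[\bigoplus_{j<j_0}L\epsilon_j\oplus(L/L^+)\epsilon_{j_0},\]
where $L^+$ is the lattice attached to $(V^+,\Gamma^+)$. The map $p\theta$ is injective on it. So $C^+=L^+/p\theta_{j_0}L^+$ is a submodule of $C_{j_0}$, and
\[\overline\Lambda/\theta\overline\Lambda\cong E_{low}/C^+ .\]
Under these identifications, $\phi/p^r$ becomes the projection $\pr:E_{low}\oplus E_{high}\to E_{low}/C^+$. The map $can$ becomes the map $\psi$ induced by $p^r\Psi$.

We now remove most of $\psi$ by an automorphism. Both $L$ and $\phi^{-1}(H_0)$ lie in $p^{-1}H_0$, and $p^j\epsilon_j\in\cD$. By \eqref{eqn: phi of D'},
\[p^r\Psi(L\epsilon_j)\subset p^{\,r-j-2}\,(H_0\otimes\cD')^G .\]
For $j\leq r-2$ it follows that $p^r\Psi$ induces a map $C_j\to E_{low}$ which lifts $\psi$. Extend these maps by zero on $C_{r-1}\oplus C'_r$. We obtain an endomorphism $\widetilde\psi$ of $E_{low}\oplus E_{high}$, and it is nilpotent because $\Psi$ divides degrees by $p$.

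Put $\psi'=\psi-\pr\circ\widetilde\psi$. This map equals $\psi$ on $C_{r-1}\oplus C_r'$ and is zero on the other summands. It vanishes on $E_{low}$. Indeed, if $r\geq2$ then $j_0\leq r-2$, and if $r=1$ then $\psi=0$ because all degrees are less than $2m<p$. Therefore
\[\pr-\psi=(\pr-\psi')\circ(1-\widetilde\psi),\]
and $1-\widetilde\psi$ is an automorphism.

The map $\pr-\psi'$ is already surjective on $E_{low}$, so $K_{2r-1}(A_R,R[z])=0$. Its kernel is the pullback of the extension
\[0\to C^+\to E_{low}\to E_{low}/C^+\to0\]
along $\psi':E_{high}\to E_{low}/C^+$. Together with Lemma~\ref{lem: smith}, this gives the exact sequence in the statement. If neither $r-1$ nor $r$ is resonant, then $\psi'=0$ and the pullback splits. If $\Gamma=\Gamma^+\oplus\Gamma^-$, then $L=L^+\oplus L^-$ and the displayed extension is itself split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: invariants}]
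The spaces $V_a$ are the eigenspaces of the monodromy, and $n_a=n_{m-a}$. The formulas for $\rho$, $c_a$ and $e_a$ follow from Lemmas~\ref{lem: tjurina} and~\ref{lem: brieskorn}.

For the converse, recall that $p>3m$ by our choice of $N$. The group $K_2$ has exactly $\mu-\tau$ summands $W_2(k)$, so it determines $\tau$.

Now fix $a$ with $n_a\neq0$, and choose $j\geq3$ with $v_p(a+jm)=2$. We compare the groups $K_{2r}$ for $r=j-1$ and $r=j+2$. The integer $a+jm$ is the only multiple of $p$ in the interval $[m(j-2),m(j+3)]$. So the sequence of Theorem~\ref{thm: main} splits for both values of $r$.

For the same reason, $(a+jm)/p$ is the only integer in $[mj/p,m(j+3)/p]$. It is not divisible by $m$, so both values of $r$ have the same $j_0$. It has valuation one, so both groups $C_{j_0}(V^+,\Gamma^+)$ are killed by $p^3$. Apart from $C_j(V,\Gamma)$, the other summands in which the two $K$-groups differ have nonresonant indices, and are killed by $p^2$. Hence $K_{2j+4}$ has exactly $e_a$ more summands $W_4(k)$ than $K_{2j-2}$. This determines $e_a$, and with it $\beta_a+\beta_{m-a}$.
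\end{proof}

\end{document}
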